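\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\tw}{\mathbf{tw}}
\newcommand{\DP}{\textsc{DPP}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The Treewidth that Forces an Irrelevant Vertex\\ for the Disjoint Paths Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the \textsc{Disjoint Paths Problem} one has to join $k$ given pairs of terminals of a
graph by vertex-disjoint paths. Robertson and Seymour proved that, once the treewidth is
large in terms of $k$, some vertex is \emph{irrelevant}: deleting it does not change the
answer. For planar graphs, treewidth $O(k^{3/2}\cdot 2^k)$ was known to be sufficient and
$2^k$ to be necessary. We prove that $2^{k+12}$ is sufficient, so the planar threshold is
$\Theta(2^k)$. We also show that planarity cannot be dropped, even if the bound is relaxed
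to $2^{O(k)}$: there are instances of treewidth $2^{\Omega(k^2)}$ whose unique solution
uses every vertex.
\end{abstract}

\section{Introduction}

An instance of the \textsc{Disjoint Paths Problem} (\DP) consists of a graph $G$ and pairs
of terminals $(s_1,t_1),\ldots,(s_k,t_k)$. A solution is a set of $k$ vertex-disjoint
paths, the $i$-th of which joins $s_i$ to $t_i$. The algorithm of Robertson and
Seymour~\cite{GM13} for this problem deletes \emph{irrelevant} vertices, whose removal does
not affect solvability, until the treewidth is small enough for dynamic programming. It
rests on their theorem~\cite{GM21,GM22} that there is a least number $g(k)$ such that every
instance of treewidth at least $g(k)$ has an irrelevant vertex. We write $g_{\rm pl}(k)$
for the corresponding number for planar graphs.

The original bound on $g$ was lowered by Kawarabayashi and Wollan~\cite{KW}, and recently
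to $2^{\mathrm{poly}(k)}$ by Cavallaro, Gorsky, Kreutzer, Thilikos, and
Wiederrecht~\cite{CGKTW}. On a surface of Euler genus $\epsilon$, Mazoit~\cite{Maz} showed
that $2^{O(k+\epsilon)}$ concentric cycles in a terminal-free disc make their centre
irrelevant. For planar graphs, Adler, Kolliopoulos, Krause, Lokshtanov, Saurabh, and
Thilikos~\cite{AKKLST} proved $g_{\rm pl}(k)\le 82\cdot k^{3/2}\cdot 2^k$; see~\cite{AK}
for an account of variants of this bound. In the other direction, Adler and
Krause~\cite{AK} proved $g_{\rm pl}(k)\ge 2^k$. As far as we know, these are the best orders
of growth established for $g_{\rm pl}$, and no lower bound beyond $2^{\Omega(k)}$ was known
for $g$.

Our first result determines $g_{\rm pl}$ up to a constant factor.

\begin{theorem}\label{thm:planar}
Let $G$ be a planar graph of treewidth at least $2^{k+12}$ and let $T$ be a set of $2k$ of
its vertices. Then some vertex of $G$ is irrelevant for every instance of \DP\ on $G$ with
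terminal set $T$. Consequently, $2^k\le g_{\rm pl}(k)\le 2^{k+12}$.
\end{theorem}

The proof is in Section~\ref{sec:upper}. The argument of~\cite{AKKLST} reroutes a solution
inside one terminal-free grid, and finding such a grid already costs a factor $\sqrt k$ when
the terminals are spread out. We show that spread-out terminals make rerouting easier. If
the terminals occupy $c$ disjoint discs, then a solution can be redrawn with only about
$2^{k-c/2}$ arcs outside the discs. We start with one disc for each terminal, and merge
discs whenever there is too little room between them for that many arcs. The costs of the
mergers form an essentially geometric series, with sum $O(2^k)$.

Our second result says that nothing of this kind holds in general graphs.

\begin{theorem}\label{thm:general}
For every $p\ge1$ there is an instance of \DP\ with $k=20(p+1)$ pairs and treewidth at least
$4^{p^2-1}$ that has exactly one solution, and this solution uses every vertex.
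Consequently, $g(k)\ge 2^{\Omega(k^2)}$.
\end{theorem}

A solution as in Theorem~\ref{thm:general} is called a \emph{vital linkage}, so the lower
bound also applies to the linkage function of~\cite{GM21}. In particular, the polynomial in
the exponent of~\cite{CGKTW} must have degree at least two. The construction is in
Section~\ref{sec:lower}. Its graphs can be drawn with $k^2/4$ crossings, and they also show
that Mazoit's bound cannot be improved to $2^{O(k)+o(\epsilon)}$.

Several ingredients of our proofs come from earlier work. The reflection step in
Lemma~\ref{lem:few} is the one used in~\cite{AKKLST,AKT}; Schaefer and
\v{S}tefankovi\v{c}~\cite{SS} had used a parity and reflection argument for string graphs.
What we add is the saving obtained from several discs. The extremal choice of discs in
Lemma~\ref{lem:enclose} is in the spirit of~\cite{GM7}. Lemma~\ref{lem:star} is a variant of
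the planar untangling theorem of Matou\v{s}ek, Sedgwick, Tancer, and Wagner~\cite{MSTW}, and
Lemma~\ref{lem:route} follows Schrijver's approach to routing in a given homotopy
class~\cite{Sch91,Sch94}. We prove all of these in the form we need. The idea of forcing a
solution by a sequence of exactly saturated cuts is taken from~\cite{AK}.

We have not optimized the constant $2^{12}$, and for small $k$ the bound of~\cite{AKKLST} is
numerically better. We also leave open whether $g(k)=2^{\Theta(k^2)}$.

\section{Basic definitions}

Graphs are finite, undirected, and simple. The $2k$ terminals of an instance are distinct,
and $k\ge1$. A non-terminal vertex $v$ is \emph{irrelevant} if $G-v$ has a solution whenever
$G$ has one.

\paragraph{Treewidth.}
We use two facts about the treewidth $\tw(G)$. A graph containing an $(N\times N)$-grid,
$N\ge2$, has treewidth at least $N$. The second fact is the existence of havens.

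\begin{proposition}[Seymour and Thomas~\cite{ST}]\label{prop:haven}
If $\tw(G)\ge w$, then one can assign to every $X\subseteq V(G)$ with $|X|\le w$ the vertex
set $\beta(X)$ of a component of $G-X$, so that $X\subseteq Y$ implies
$\beta(Y)\subseteq\beta(X)$.
\end{proposition}

\paragraph{Holes and ports.}
All curves and drawings are piecewise linear. The two ends of a curve may coincide, and
homotopies keep them fixed. An \emph{arc} is an injective curve, and a \emph{closed curve}
is a map from the circle.

Let $\Sigma$ be obtained from the sphere by removing the interiors of $c\ge1$ disjoint closed
discs, called \emph{holes}. A curve in $\Sigma$ is \emph{proper} if it meets the boundary
$\partial\Sigma$ exactly in its ends. Let $H$ be a graph embedded in $\Sigma$ that meets
$\partial\Sigma$ only in vertices. These vertices are its \emph{ports}, and the others are
\emph{inner}. The \emph{faces} are the components of
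$\Sigma\setminus(H\cup\partial\Sigma)$, and the \emph{gaps} are the components of
$\partial\Sigma\setminus H$. A curve is \emph{normal} if it meets $H$ only in vertices.

The nodes of the \emph{radial graph} $R$ are the vertices of $H$, one point in each face, and
one point in each gap. Each face node is joined, inside its face, to every corner and to
every gap of that face. Thus $R$ is a connected multigraph embedded in $\Sigma$, and its
walks are normal curves.

\paragraph{Roomy drawings.}
Fix an inner vertex $v$. The \emph{length} $|\gamma|$ of a normal curve, or of a closed
normal curve, is the number of times it passes through a vertex other than $v$. The ends of a
curve are not counted. We call $(\Sigma,H,v)$ \emph{$\lambda$-roomy} if
\begin{itemize}
\item[(R1)] every closed normal curve of length at most $\lambda$ is contractible in
$\Sigma$, and
\item[(R2)] every proper normal curve of length at most $\lambda$ is homotopic to a curve in
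$\partial\Sigma$ of no greater length.
\end{itemize}

\section{Irrelevant vertices in planar graphs}\label{sec:upper}

This section proves Theorem~\ref{thm:planar}. In Subsection~\ref{sub:enclose} we place the
terminals in holes whose complement is roomy. In Subsection~\ref{sub:few} we redraw a
solution with few arcs outside the holes, and in Subsection~\ref{sub:route} we turn these
arcs into paths.

For $1\le c\le 2k$ put
\[
m_c=2^{k-(c-1)/2}+k,\qquad
\lambda_c=\big\lceil 32(c+2)\,2^{k-(c-1)/2}\big\rceil+32k(2k+1),\qquad
\mu_c=\lambda_c+2 .
\]
Then $\lambda_c\ge32(c+1)m_c$ and $\mu_1\ge\mu_2\ge\cdots\ge\mu_{2k}$. Since
$\sum_{c\ge1}(c+2)2^{-(c-1)/2}=10+6\sqrt2<18.5$ and $k^2(2k+1)\le9\cdot2^k$, we have
\begin{equation}\label{eq:sum}
3\sum_{c=1}^{2k}\mu_c\ \le\ 3\big(592\cdot2^k+64k^2(2k+1)+6k\big)\ \le\ 3513\cdot2^k\ <\ 2^{k+12}.
\end{equation}

\subsection{Enclosing the terminals}\label{sub:enclose}

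Merging two holes along a curve splits the vertices on that curve. The following definition
allows for this.

\paragraph{Enclosures.}
An \emph{enclosure} of $(G,T)$ consists of a graph $G'$ embedded in the sphere, holes whose
boundaries meet $G'$ only in vertices, and a forest $F\subseteq G'$ drawn in the holes, such
that
\begin{itemize}
\item contracting the edges of $F$ turns $G'$ into $G$;
\item every $t\in T$ has a designated preimage in the interior of a hole;
\item every hole contains a designated vertex.
\end{itemize}
We write $\Sigma$ for the surface outside the holes, $H$ for $G'\cap\Sigma$, and
$X\subseteq V(G)$ for the image of the set of ports. The inner vertices of $H$ are
non-terminal vertices of $G$. A component of $G-X$ that contains one inner vertex consists of
inner vertices.

\begin{lemma}\label{lem:enclose}
Let $G$ be planar with $\tw(G)\ge2^{k+12}$ and let $|T|=2k$. Then, for some $c\le 2k$, there
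is an enclosure of $(G,T)$ with $c$ holes and an inner vertex $v$ such that $(\Sigma,H,v)$ is
$\lambda_c$-roomy.
\end{lemma}

\begin{proof}
Take $\beta$ from Proposition~\ref{prop:haven} with $w=2^{k+12}$. If the holes of an
enclosure carry $p_1,\ldots,p_c$ ports, its \emph{excess} is $\sum_i\max\{p_i-\mu_c,0\}$.
Call the enclosure \emph{admissible} if
\begin{itemize}
\item[(a)] its excess is at most $3\sum_{j>c}\mu_j$, and
\item[(b)] $\beta(X)$ consists of inner vertices.
\end{itemize}
By (a) and~\eqref{eq:sum}, $|X|+\mu_c\le(c+1)\mu_c+3\sum_{j>c}\mu_j\le w$. So $\beta$ is
defined on $X$, and remains defined if we add up to $\mu_c$ vertices to $X$.

An admissible enclosure exists: attach a pendant edge to each terminal $t$, designate its new
end, and put the edge in a small hole whose only port is $t$. Choose an admissible enclosure
with the fewest holes, then with the fewest inner vertices, and then with the fewest ports.
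Let $c$ be its number of holes and let $v$ be any inner vertex.

For a normal curve $\gamma$, let $V(\gamma)$ be the set of inner vertices on it. A
\emph{cut} is a proper normal curve $\gamma$ with $|V(\gamma)|\le\lambda_c+1$ that is
injective, except that its ends may coincide. Cutting $\Sigma$ along $\gamma$ leaves one or
two parts. We \emph{keep} the part containing the connected set $\beta(X\cup V(\gamma))$ and
\emph{discard} the other, if there is one. This yields a new enclosure, as follows. Widen
$\gamma$ to a thin strip. Split each vertex on $\gamma$ into one copy for each sector into
which $\gamma$ divides its neighbourhood in $\Sigma$, and connect the copies by new edges of
$F$ in the strip. Then add the strip and the discarded part to the holes.

The new image $X'$ of the ports lies in $X\cup V(\gamma)$. Hence $\beta(X')$ contains
$\beta(X\cup V(\gamma))$, which consists of inner vertices of the new enclosure, and (b)
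still holds. The same argument gives (b) for the modifications in Claims~2 and~4. So we only
have to check (a).

\medskip\noindent\emph{Claim 1. Both ends of a cut lie on the same hole, and the discarded
part is a disc.}

If a cut joins holes $i\ne j$, the merged hole has at most $p_i+p_j+2\mu_c$ ports, so the
excess grows by at most $3\mu_c$. If both ends lie on hole $i$, the cut separates $\Sigma$.
If the discarded part is then not a disc, hole $i$ absorbs at least one other hole and gains
at most $\mu_c$ ports. In both cases the number of holes drops, so the bound in (a) grows by
at least $3\mu_c$. This contradicts the choice of $c$.

\medskip\noindent\emph{Claim 2. Every hole has more than $\lambda_c$ ports.}

As $R$ is connected, some face node is adjacent both to a node on hole $i$ and to a node $u$
that is not on hole $i$. By Claim~1, $u$ is an inner vertex. Extend the hole along these two
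edges until it touches $u$, splitting the starting node if it is a port. The hole gains at
most two ports and $u$ ceases to be inner. If $p_i\le\lambda_c$, the excess does not change,
a contradiction.

\medskip\noindent\emph{Claim 3. A cut $\gamma$ with distinct ends is homotopic to a curve in
$\partial\Sigma$ of length at most $|\gamma|$.}

The discarded disc is bounded by $\gamma$ and an arc of $\partial\Sigma$. Let $p$ be the
length of this arc and let $n=|V(\gamma)|$. Cutting along $\gamma$ changes the number of
ports on the hole by $n-p$. Suppose that $p\ge\max\{n,1\}$. Then the excess does not grow,
and we lose inner vertices if $n\ge1$ and ports if $n=0$. This is impossible, so
$p\le\max\{n-1,0\}\le|\gamma|$.

\medskip\noindent\emph{Claim 4. A simple closed normal curve $\gamma$ with
$|V(\gamma)|\le\lambda_c+1$ that meets $\partial\Sigma$ at most once is contractible.}

Let $\Delta$ be the closed disc of the sphere that is bounded by $\gamma$ and avoids
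$\beta(X\cup V(\gamma))$. Suppose that $\Delta$ contains a hole. By Claim~1, $\gamma$ then
touches no hole outside $\Delta$, so we can replace the holes in $\Delta$ by $\Delta$ itself.
The new hole has at most $|V(\gamma)|+1\le\mu_c$ ports, so the excess does not grow. Neither
do the numbers of holes and of inner vertices. If $V(\gamma)\neq\varnothing$ we lose inner
vertices, and otherwise we lose ports by Claim~2. This contradiction shows that
$\Delta\subseteq\Sigma$.

\medskip
A simple curve passes through $v$ at most once. Therefore, by Claim~4, we can erase the loops
of a proper normal curve of length at most $\lambda_c$ one at a time without changing its
homotopy class. What remains is constant or is a cut with distinct ends, so Claim~3 gives
(R2). Erasing loops also gives (R1) for closed curves that avoid $\partial\Sigma$. Any other
closed normal curve of length at most $\lambda_c$ is, by (R2), homotopic to a closed curve in
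$\partial\Sigma$ of length at most $\lambda_c$. By Claim~2 the latter misses a port of its
hole, and so it is contractible.
\end{proof}

\subsection{Bounding the number of arcs outside the holes}\label{sub:few}

The argument of this subsection is purely topological. Its bound does not depend on how
often the original solution enters the holes.

\paragraph{Pieces and completions.}
Let $L$ be a union of $k$ disjoint arcs in the sphere whose ends lie in the interiors of the
holes. The \emph{pieces} of $L$ are the components of its intersection with the holes, other
than single points. A \emph{completion} is a set $\Gamma$ of disjoint proper arcs in $\Sigma$
whose union with some of the pieces consists of $k$ disjoint arcs with the same pairs of ends
as $L$. We call these $k$ arcs the \emph{routes} of $\Gamma$. Note that $|\Gamma|+k$ is the
number of pieces used. A completion can be read off $L$ itself, after pushing it away from
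the holes at the points where it merely touches them.

\begin{lemma}\label{lem:few}
If there are $c$ holes and each contains an end of $L$, then there is a completion with at
most $m_c$ arcs.
\end{lemma}

\begin{proof}
Let $D$ be the multigraph whose vertices are the holes and in which every arc of $L$ gives an
edge between the holes containing its ends. We first assume that $D$ is connected, and prove
that a smallest completion $\Gamma$ satisfies
\begin{equation}\label{eq:connected}
|\Gamma|\le2^{k-c+1}+c-2 .
\end{equation}
The test curves below lie in the interior of $\Sigma$, have their ends off $\Gamma$, and
cross $\Gamma$ transversally. The \emph{parity vector} of such a curve is the element of
$\mathbb F_2^k$ that counts its crossings with each route.

\medskip\noindent\emph{Claim. An arc $J$ with parity vector $0$ crosses every arc of $\Gamma$
an even number of times.}

Thicken $J$ to a thin rectangle $Q$, which the routes traverse in parallel strands. On each
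route, number the strands in the order of traversal, and pair the first with the second, the
third with the fourth, and so on. Call the part of a route between two paired strands a
\emph{detour}. The detours are disjoint arcs in the disc complementary to $Q$ in the sphere.
So their ends form a non-crossing matching on $\partial Q$, which uses exactly one end of each
strand. By reflecting $Q$ in $J$, we see that the corresponding matching of the other ends is
non-crossing too. Draw this second matching by disjoint arcs inside $Q$, and delete all
strands and detours. The result is a completion that omits the pieces lying on detours. By
minimality, no piece lies on a detour. But if an arc of $\Gamma$ contained an odd number of
strands, then the piece at one of its two ends would lie on a detour. This proves the claim.

\medskip
Let $h_i$ be the parity vector of a closed curve running closely around hole $i$. The vectors
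$h_i$ are the rows of the incidence matrix of $D$ over $\mathbb F_2$, so they span a space
$U$ of dimension $c-1$. The parity vector of every closed test curve lies in $U$. Fix a base
point, and label each component of $\Sigma\setminus\Gamma$ by the class in $\mathbb F_2^k/U$
of the parity vector of a curve from the base point to that component.

Suppose that two different components have the same label, and join them by an arc $J$. Its
parity vector lies in $U$. An arc in the interior does not separate $\Sigma$. So, for any
$i$, we can pull a thin finger out of $J$ and around hole $i$ while keeping $J$ simple, and
this adds $h_i$ to the parity vector. Hence we may assume that the parity vector of $J$ is
$0$. Now view $\Gamma$ as a plane multigraph whose vertices are the holes. The ends of $J$
lie in different faces, so some cycle of $\Gamma$ is crossed by $J$ an odd number of times.
This contradicts the claim. Therefore $\Gamma$ has at most $2^{k-c+1}$ faces. It is connected
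because $D$ is, and Euler's formula gives~\eqref{eq:connected}.

In general, let the $j$-th component of $D$ have $c_j$ holes and $k_j$ edges.
Apply~\eqref{eq:connected} to these holes and arcs alone, ignoring all others, and let
$\Gamma_j$ be the resulting completion. Choose disjoint discs $E_j$ such that the interior of
$E_j$ contains the holes of the $j$-th component. There is a homeomorphism of the sphere that
fixes these holes pointwise and moves $\Gamma_j$ into $E_j$: stretch a small disc that avoids
them and $\Gamma_j$ over the complement of $E_j$. After these moves, the union of the sets
$\Gamma_j$ is a completion.

To count its arcs, put $x_j=k_j-c_j/2\ge0$. If $c_j=1$, then
$|\Gamma_j|\le\sqrt2\cdot2^{x_j}-1$. Otherwise $2\le c_j\le k_j+1$, and
$|\Gamma_j|\le2^{x_j}-1+k_j$. In both cases $|\Gamma_j|\le\sqrt2\,(2^{x_j}-1)+k_j$. As
$\sum_j(2^{x_j}-1)\le2^{\sum_jx_j}=2^{k-c/2}$, the total is at most $m_c$.
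\end{proof}

\subsection{Replacing arcs by paths}\label{sub:route}

The arcs supplied by Lemma~\ref{lem:few} may wind around the holes in a complicated way. We
first untangle them and then realize them in the graph.

\paragraph{Stars.}
A \emph{star} in $\Sigma$ is a union of arcs $\alpha_1,\ldots,\alpha_c$, disjoint except for
a common end $o\notin\partial\Sigma$, where $\alpha_i$ meets $\partial\Sigma$ only in its
other end $b_i$, which lies on hole $i$. Cutting $\Sigma$ along a star produces a disc.

\begin{lemma}\label{lem:star}
Let $\Gamma$ be a set of $m$ disjoint proper arcs, and let $S$ be a star whose ends $b_i$ are
not on $\Gamma$. After moving $\Gamma$ by a homeomorphism of $\Sigma$ that fixes
$\partial\Sigma$ pointwise, $o$ is not on $\Gamma$ and the following holds. In the disc
obtained by cutting along $S$, any two points off $\Gamma$ are joined by a curve that crosses
$\Gamma$ at most $8m$ times.
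\end{lemma}

\begin{proof}
Two stars with the same ends $b_i$ and the same cyclic order at the centre are related by a
homeomorphism fixing $\partial\Sigma$, as one sees by identifying the two cut-open discs. So
it suffices to keep $\Gamma$ fixed and to construct a suitable star with any prescribed cyclic
order.

Draw a tree in $\Sigma$ that has a node in each component of $\Sigma\setminus\Gamma$, crosses
each arc of $\Gamma$ at most once, and has $b_1,\ldots,b_c$ as additional leaves. Walking
around this tree gives an arc $J$ that crosses $\Gamma$ at most $2m$ times, touches hole $i$
exactly at $b_i$, and has all holes on the same side. A thin neighbourhood of the union of $J$
and the holes can therefore be identified with a rectangle $Q$ in which
\begin{itemize}
\item the holes are small squares in disjoint columns, with $b_i$ on the left side of its
square;
\item $\Gamma\cap Q$ consists of at most $4m$ vertical segments: one from the bottom to the
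top of $Q$ for each crossing with $J$, and one from the top of a square to the top of $Q$ for
each end of an arc.
\end{itemize}
We can change the identification by sliding each square within its column. So we may assume
that the squares also lie in disjoint rows, in any vertical order we wish. Place the centre
of the star in the left margin of $Q$. Let its $i$-th arc go straight, within the margin, to
the height of $b_i$, and then horizontally to $b_i$. A suitable vertical order gives the
prescribed cyclic order.

Every point of the cut-open disc off $\Gamma$ can be joined to the boundary of that disc
without crossing $\Gamma$. From there, move to the right alongside the arc of the star and its
square, and then horizontally into the right margin of $Q$. This crosses each vertical segment
at most once. The right margin avoids both $\Gamma$ and the star, and the lemma follows.
\end{proof}

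\begin{lemma}\label{lem:route}
Let $(\Sigma,H,v)$ be $\lambda$-roomy with $c$ holes, and let $\Gamma$ be a set of $m$
disjoint proper arcs whose ends are ports. If $\lambda\ge32(c+1)m$, then $H-v$ contains $m$
disjoint paths that have the same pairs of ends as $\Gamma$ and contain no other ports.
\end{lemma}

\begin{proof}
We may assume that $m\ge1$. Choose a face node $o$ of $R$ and a gap node $b_i$ on each hole.
Take a shortest-path tree of $R$ rooted at $o$, with respect to the length $|\cdot|$, and let
$A_i$ be its path from $o$ to $b_i$. Separating these paths slightly gives a star $S$ whose
arc $\alpha_i$ lies in a thin neighbourhood of $A_i$. We may assume that $\Gamma$ is as in
Lemma~\ref{lem:star} and that it avoids the face nodes.

Let $\widetilde\Sigma$ be the universal cover of $\Sigma$, and let $\widetilde H$,
$\widetilde R$, $\widetilde\Gamma$ be the preimages of $H$, $R$, $\Gamma$. By (R1), closed
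curves inside a face are contractible. So every face of $\widetilde H$ contains exactly one
face node, and $\widetilde R$ is connected. Every arc of $\widetilde\Gamma$ separates
$\widetilde\Sigma$. Hence the components of $\widetilde\Sigma\setminus\widetilde\Gamma$ are
the vertices of a tree $\mathcal T$ whose edges correspond to the arcs of $\widetilde\Gamma$.
The deck transformations act on $\mathcal T$. Let $d$ be the distance in $\mathcal T$, and let
$\pi(x)$ be the vertex of $\mathcal T$ containing a point $x$.

An \emph{anchor} is a node of $\widetilde R$ on the boundary that is not an end of an arc of
$\widetilde\Gamma$. For face nodes or anchors $x,y$, let $\rho(x,y)$ be the least length of
(the projection of) a walk from $x$ to $y$ in $\widetilde R$. The function $\rho$ satisfies
the triangle inequality whenever the middle point is a face node.

\medskip\noindent\emph{Claim 1. We have $d(\pi(x),\pi(y))\le\rho(x,y)$ if $x$ and $y$ are
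anchors, and also if $x$ is a face node and $y=\sigma x$ for a deck transformation $\sigma$.}

Let $W$ be a shortest walk from $x$ to $y$, and suppose first that $|W|\le\lambda$. If
$y=\sigma x$ for a face node $x$, then $x=y$ by (R1). If $x$ and $y$ are anchors, split $W$ at
its boundary nodes and apply (R2) to each part. We obtain a curve from $x$ to $y$ in
$\partial\widetilde\Sigma$ that passes through at most $|W|$ ports. Every arc of
$\widetilde\Gamma$ separating $x$ from $y$ ends in one of them, as required.

Now let $|W|>\lambda$. Suppose that a subwalk $W'$ joins two different lifts of $A_i$. Its
projection, closed up by a subpath of $A_i$, is a non-contractible closed normal curve. This
curve has length at most $2|W'|+2$, because $A_i$ is a shortest path. By (R1),
$|W'|>\lambda/2-1\ge\lambda/3$. Hence $W$ meets at most $1+3|W|/\lambda\le4|W|/\lambda$ lifts
of $A_i$. A walk that meets a lift of $\alpha_i$ contains a node of the corresponding lift of
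$A_i$. So $W$ meets $s\le4c|W|/\lambda$ lifts of the star $S$.

The lifts of $S$ cut $\widetilde\Sigma$ into closed tiles, each of which is an image of the
cut-open disc. A tile that meets a lift of $S$ contains its centre. Following $W$ and skipping
repetitions, we get a sequence consisting of $x$, at most $s$ centres, and $y$, in which
consecutive points lie in a common tile. Lemma~\ref{lem:star} now gives
\[
d(\pi(x),\pi(y))\le8m(s+1)\le8m(4c+1)|W|/\lambda\le|W| .
\]

\medskip\noindent\emph{Claim 2. There is a map $f$ from the face nodes and anchors to
$V(\mathcal T)$ that commutes with the deck transformations, agrees with $\pi$ on the anchors,
and satisfies $d(f(x),f(y))\le\rho(x,y)$ for all $x,y$.}

By Claim~1 we can start with $f=\pi$ on the anchors. The deck transformations act freely on
the face nodes, and we extend $f$ to one orbit at a time. For a face node $x$ in a new orbit,
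we need a value $f(x)$ that lies in all the sets
\[
B_y=\{z: d(z,f(y))\le\rho(x,y)\}\qquad\text{and}\qquad
C_\sigma=\{z: d(z,\sigma z)\le\rho(x,\sigma x)\},
\]
where $y$ ranges over the nodes treated so far and $\sigma$ over the deck transformations.
Recall that, for an automorphism $\sigma$ of a tree, the vertices at which $d(z,\sigma z)$
takes its minimum value $\delta_\sigma$ form a subtree $M_\sigma$, and that
$d(z,\sigma z)=\delta_\sigma+2d(z,M_\sigma)$ for all $z$. So all the above sets are subtrees.

We check that they intersect pairwise. Two balls $B_y,B_{y'}$ meet because
$d(f(y),f(y'))\le\rho(y,x)+\rho(x,y')$. Every $C_\sigma$ contains $\pi(x)$ by Claim~1, and
hence also contains $M_\sigma$. Finally, $z=f(y)$ satisfies
\[
d(z,\sigma z)\le\rho(y,\sigma y)\le2\rho(x,y)+\rho(x,\sigma x).
\]
Moving $\rho(x,y)$ steps from $z$ towards $M_\sigma$, and stopping if we reach it, therefore
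leads to a vertex of $B_y\cap C_\sigma$.

Root $\mathcal T$ anywhere, and consider for each of our subtrees its vertex closest to the
root. These vertices have bounded depth, since all the subtrees meet one fixed ball. A deepest
one belongs to all the subtrees, and we take it as $f(x)$. This proves Claim~2.

\medskip
The faces around a vertex of $\widetilde H$ are pairwise at $\rho$-distance at most $1$. So
$f$ takes on them either one value or two adjacent values. If $f$ differs on the two sides of
an edge of $\widetilde H$, label the edge by the arc of $\Gamma$ whose lift corresponds to
that edge of $\mathcal T$. The labels are invariant under deck transformations, so they
descend to $H$. All labelled edges at one vertex have the same label.

The number of labelled edges at an inner vertex is even. It is zero at $v$, because the faces
around a lift of $v$ are at $\rho$-distance $0$. Moreover, a face adjacent to an anchor $y$
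has value $\pi(y)$. This has two consequences. A port that is not an end of $\Gamma$ meets no
labelled edge. At an end of an arc $a\in\Gamma$, the first and the last face take the values
on the two sides of the lift of $a$, so an odd number of edges there have label $a$.

Thus the edges with label $a$ form a subgraph whose vertices of odd degree are exactly the
ends of $a$. It contains a path between them. These subgraphs are pairwise vertex-disjoint and
avoid $v$ and all other ports.
\end{proof}

\subsection{Rerouting a solution}

It remains to combine Lemmas~\ref{lem:enclose}, \ref{lem:few}, and~\ref{lem:route}.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Take the enclosure and the vertex $v$ of Lemma~\ref{lem:enclose}. They do not depend on how
the terminals are paired. Given a solution in $G$, lift it to a set $L$ of disjoint paths in
$G'$ between the designated vertices, so that $L$ meets each tree of $F$ in a path or not at
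all. By Lemma~\ref{lem:few}, $L$ has a completion $\Gamma$ with at most $m_c$ arcs. The ends
of these arcs are ports. Since $\lambda_c\ge32(c+1)m_c$, Lemma~\ref{lem:route} replaces the
arcs by disjoint paths of $H-v$ that contain no other ports.

Together with the pieces used by $\Gamma$, these paths join the same pairs as $L$ in $G'-v$.
Every tree of $F$ lies in a hole, so it meets at most one piece, and does so in a path.
Contracting $F$ therefore yields a solution in $G-v$. The inequality $g_{\rm pl}(k)\ge2^k$ is
the theorem of Adler and Krause~\cite{AK}.
\end{proof}

\section{A lower bound for general graphs}\label{sec:lower}

This section proves Theorem~\ref{thm:general}. We draw a graph with exactly as many crossings
as its terminal pairs require, so that a solution must use all of them. Small clusters of
crossings then play the role that the terminals play in~\cite{AK}, and there is room for
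$\Omega(k^2)$ clusters. Unlike terminals, clusters of the same shape are interchangeable. The
construction is arranged so that three shapes are enough.

\subsection{The construction}

\paragraph{Lines and crossings.}
Let $q=2p+1$ and $n=5q+5$, so that $k=2n$. In the square $\Omega=[0,n+1]^2$, draw the $2n$
\emph{lines} $x=i$ and $y=i$, for $i=1,\ldots,n$. The two ends of each line form a pair of
terminals. The $n^2$ points where lines meet are the \emph{crossings}; they will not be
vertices of our graph. The crossings divide the lines into \emph{segments}.

\paragraph{Arms and clusters.}
The points $(5a+\frac12,5b+\frac12)$ with $1\le a,b\le q$, joined by straight edges of length
$5$, form a $(q\times q)$-grid. Its non-central vertices split, like a pinwheel, into four
$p\times(p+1)$ rectangles, each with a corner adjacent to the centre. Snaking through three of
them, we get three paths that start at the centre, are otherwise disjoint, and have
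$\ell=p(p+1)$ further vertices each. We call them \emph{arms} $1$, $2$, and~$3$.

At every non-central vertex $z$ of arm $t$, attach the box $z+[0,t]\times[0,1]$. It contains
$t$ consecutive crossings of a horizontal line, which form a \emph{cluster of type $t$}. The
\emph{core} of the cluster is a thin closed disc, inside the box, around these crossings and
the segments between them.

Let $K_0$ be a thin closed neighbourhood of the arms and the boxes. It is a disc. Its
intersection with the lines has components of two kinds. A \emph{chord} is an arc without
crossings. A \emph{spider} consists of a cluster of type $t$, the segments within it, and
$2t+2$ legs, whose ends on $\partial K_0$ are the \emph{feet} of the cluster. Along each arm,
every cluster is separated by a chord from the preceding cluster or from the centre. The arms
and the sides of the boxes follow the dual grid of the lines, and their only cycles are the
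boundaries of the boxes. By planar duality, every crossing outside $K_0$ is therefore
connected to a terminal by segments that avoid $K_0$.

\paragraph{Slits.}
Put $h=3(\ell-1)\ge3p^2$. For $i=1,\ldots,h$ we draw an arc $e_i$ in $K_{i-1}$, called a
\emph{slit}, from the boundary to the core of a cluster $c_i$. Cutting along $e_i$ and
removing the interior of this core gives a disc $K_i$, and $c_i$ becomes \emph{used}. The
slits will cross only chords. So the lines meet $K_i$ in the spiders of the unused clusters
and in disjoint arcs, which we again call \emph{chords}.

The clusters of each arm are used in order, starting from the centre. The \emph{door} of an
arm is the chord of $K_0$ just before its first unused cluster. The \emph{pocket} of the arm
is the part of $K_0$ from the door onwards. At every stage, the slits drawn so far avoid the
three pockets. The three closed arcs of $\partial K_i$ between the pockets are the
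\emph{walls}.

In step $i$, the \emph{active} arm is the one whose number is congruent to $i$ modulo $3$, and
$c_i$ is its first unused cluster. Choose a point $b_i$ of $\partial K_0$, off the lines and
the earlier slits, on the wall between the other two pockets. Draw $e_i$ from $b_i$ to the
core of $c_i$ so that it crosses once each chord of $K_{i-1}$ separating $b_i$ from $c_i$, and
meets the lines nowhere else. This is possible because the only spider in the regions it has
to traverse is that of $c_i$. The slit avoids the new pockets. Let $N_i$ be the number of
chords it crosses.

\begin{lemma}\label{lem:fib}
The number $N_h$ is at least the $h$-th Fibonacci number. In particular,
$N_h\ge\max\{2,4^{p^2-1}\}$.
\end{lemma}

\begin{proof}
Define the \emph{depth} of an arm as the number of chords that join the two walls next to its
pocket. The door is one of them, so depths are positive. Let $d_i$ be the depth in $K_{i-1}$
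of the arm that is active in step $i$. The slit $e_i$ crosses all these $d_i$ chords, so
$N_i\ge d_i$.

After the cut, both sides of $e_i$ belong to the wall between the two inactive pockets. Hence
each of the $d_i$ chords splits into two chords, one of which counts for each inactive arm. A
chord that counted for an inactive arm either is not cut and still counts, or has a half that
counts. So both inactive arms gain at least $d_i$ in depth. The arm that is active in step
$i+2$ is inactive in steps $i$ and $i+1$. Therefore $d_{i+2}\ge d_{i+1}+d_i$. The last
statement follows from $h\ge3p^2$, since the golden ratio $\varphi$ satisfies
$\varphi^2<4<\varphi^3$ and the $h$-th Fibonacci number is at least $\varphi^{h-2}$.
\end{proof}

\paragraph{The graph.}
Put $N=N_h$. In a thin strip along $e_h$, draw $2N+1$ parallel copies
\[
e^0,\ r_1,\ e^1,\ r_2,\ \ldots,\ r_N,\ e^N
\]
of $e_h$, in this order. Each of them would be a valid choice for the last slit. The vertices
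of $G$ are the terminals and the $N^2$ points where $r_1,\ldots,r_N$ meet the lines. The edges
are the parts of the lines between consecutive vertices, and the parts of $r_1,\ldots,r_N$
between consecutive vertices. We call the latter \emph{rungs}. Finally, subdivide the lines at
generic points outside the strip, so that $G$ is simple and every edge contains at most one
crossing.

The strip contains an $(N\times N)$-grid, so $\tw(G)\ge N$. The lines form a solution $L$ that
uses every vertex. For $i<h$, the slit $e_i$ meets the drawing of $G$ in exactly $N_i$ points,
and each $e^j$ meets it in exactly $N$ points.

\subsection{Uniqueness of the solution}

Let $L'$ be any solution in $G$, viewed as a set of curves in $\Omega$. We compare it with $L$
in the discs $K_0,K_1,\ldots$ in turn.

\paragraph{Imitation.}
We say that $L'$ \emph{imitates} $L$ in $K_i$ if there is a type-preserving permutation $\tau$
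of the unused clusters such that $L'\cap K_i$ is the disjoint union of
\begin{itemize}
\item for each chord of $K_i$, an arc with the same ends, and
\item for each unused cluster $c$, the part of the lines inside the core of $c$, with its
loose ends extended by disjoint arcs to the feet of $\tau(c)$.
\end{itemize}

\begin{lemma}\label{lem:base}
The solution $L'$ imitates $L$ in $K_0$.
\end{lemma}

\begin{proof}
Each of the $n$ left-to-right paths of $L'$ meets each of the $n$ bottom-to-top paths, and
this can happen only at crossings. There are $n^2$ crossings, and each lies on two edges of
$G$. Hence every crossing is used by one such pair, every such pair crosses exactly once, and
the curves have no other intersections or self-intersections. So the left-to-right curves cut
$\Omega$ into bands, each of which is traversed once by every bottom-to-top curve. It follows
that there is a homeomorphism $\phi$ of $\Omega$ that fixes the boundary pointwise and maps
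the curves of $L$ to those of $L'$. It permutes the crossings.

A segment that avoids $K_0$ meets no rung, so it is contained in $L'$. If it ends at a
terminal, then $\phi$ maps it to itself. If $\phi$ fixes a crossing and one of the four
directions at it, then it fixes all four, as it preserves orientation. Propagating along the
segments that avoid $K_0$, we see that $\phi$ fixes every crossing outside $K_0$, together
with its four directions.

Thus $\phi$ permutes the crossings that lie in clusters. The crossings of one cluster are
consecutive on a curve of $L'$, and no segment joins two different clusters. So $\phi^{-1}$
maps each cluster $c$ into a single cluster $\tau(c)$. Considering the types $3$, $2$, $1$ in
this order, we find that $\tau$ is a type-preserving permutation.

The image of a segment under $\phi$ has no crossing in its interior, while every way out of
$K_0$ in the drawing leads directly to a crossing. Hence the image of a segment containing a
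chord meets $K_0$ in one arc with the same ends as the chord. Likewise, the segments leaving
$\tau(c)$ are mapped to arcs that start at $c$ and leave $K_0$ exactly at the feet of
$\tau(c)$.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $L'$ imitates $L$ in $K_{i-1}$. Let $e=e_i$ if $i<h$, and let $e$ be any of
$e^0,\ldots,e^N$ if $i=h$. Then $L'$ uses every edge of $G$ that meets $e$. Moreover, if
$i<h$, then $L'$ imitates $L$ in $K_i$.
\end{lemma}

\begin{proof}
Let $b$ be the starting point of $e$, and let $\mathcal C$ be the set of the $N_i$ chords that
separate $b$ from $c_i$. The cluster $\tau(c_i)$ is unused and belongs to the same arm as
$c_i$. So all chords of $\mathcal C$ separate $b$ from the feet of $\tau(c_i)$. If
$\tau(c_i)\ne c_i$, then so does at least one more chord. In $L'$, the core of $c_i$ is joined
to these feet. Therefore the arcs of $L'$ that correspond to these chords separate $b$ from
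the core of $c_i$, and each of them meets $e$.

But $e$ meets $G$ in only $N_i$ points. Hence $\tau(c_i)=c_i$, each arc corresponding to a
chord of $\mathcal C$ crosses $e$ exactly once, and no other part of $L'$ meets $e$. This
proves the first statement.

Let $i<h$. The two sides of $e_i$ and the boundary of the core of $c_i$ form an interval $I$
of $\partial K_i$. In both $L$ and $L'$, the points of $G$ on $I$ are joined by disjoint arcs
of $K_i$ to the same set of points outside $I$, namely the ends of the chords of $\mathcal C$
and the feet of $c_i$. There is only one non-crossing way to match these two sets. All other
parts of $L$ and $L'$ are unaffected by the cut, so $L'$ imitates $L$ in $K_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemmas~\ref{lem:base} and~\ref{lem:step}, $L'$ uses every edge that meets one of
$e^0,\ldots,e^N$. So at every vertex of the $(N\times N)$-grid it uses both edges of the line
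through that vertex. It follows that $L'$ uses no rung, and hence $L'=L$. By
Lemma~\ref{lem:fib}, $\tw(G)\ge N\ge4^{p^2-1}$. As the only solution uses every vertex, no
vertex is irrelevant. For other values of $k$, add at most $19$ isolated edges whose ends are
new pairs of terminals.
\end{proof}

Placing a crosscap at each crossing embeds $G$ in a surface of Euler genus $k^2/4$. There the
$(N\times N)$-grid lies in a terminal-free disc, and its centre is not irrelevant. This
justifies the remark on Mazoit's bound in the introduction.

\end{document}
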